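\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[$\ell$-adic hypergeometric functions and Simpson's list]
{$\ell$-adic hypergeometric functions of any rank and Simpson's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\mm}{\mathbf m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\aaa}{\mathsf a}
\newcommand{\bbb}{\mathsf b}

\begin{document}

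\begin{abstract}
Furusho defined an $\ell$-adic Galois analogue of ${}_2F_1$ by means of an even associator, and showed that it does not depend on the associator. We determine all spectral types of Fuchsian systems on the projective line minus three points for which his theorem holds. They are exactly Simpson's four rigid families, with distinct exponents at the origin. For these families we prove convergence for every prime $\ell$, with an optimal radius. In particular we obtain an $\ell$-adic ${}_nF_{n-1}$ for every $n$, and we prove Gauss's theorem for it.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The series ${}_nF_{n-1}$ goes back to Clausen and Thomae, and much of its theory is explained by the rigidity of its differential equation. For $n=2$, Furusho \cite{F} constructed an $\ell$-adic Galois analogue with the help of an even associator. His fundamental theorem \cite[Theorem 0.1]{F} says that the choice of associator has no effect, and that the function converges when $\ell$ is odd and $a,b,c-1\in\ell\Z_\ell$. His construction applies to any system
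\begin{equation}\label{eq:system}
\frac{dG}{dz}=\Bigl(\frac Xz+\frac Y{z-1}\Bigr)G,
\end{equation}
but his proof, which uses the Ohno--Zagier relation \cite{OZ}, is specific to rank two. In this paper we find all spectral types, of any rank, for which the theorem holds.

Two other works are close to our subject.
\begin{itemize}
\item Asakura and Otsubo \cite{AO} define an adelic ${}_2F_1(a,b;1)$ from a tower of curves, and propose an extension to higher rank. Their construction does not involve associators.
\item Terasoma \cite{T} proves associator versions of hypergeometric identities of small rank, using a cohomology theory attached to an associator.
\end{itemize}

We recall the three steps of Furusho's construction, for an arbitrary prime $\ell$.

(i). Let $\hat F_2$ be the geometric pro-$\ell$ fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ at $\vec{01}$, with standard generators $x_0,x_1$. A topological path $\gamma_z$ from $\vec{01}$ to a rational point or rational tangential base point $z$, and an element $\sigma\in G_\Q$, give $f^z_\sigma=\gamma_z^{-1}\sigma(\gamma_z)\in\hat F_2$.

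(ii). Take an even unitary associator $\varphi$ over $\Q_\ell$ and $X,Y\in\mathrm{Mat}_n(\C_\ell)$. Put $Y_\varphi=\varphi(tX,tY)^{-1}Y\varphi(tX,tY)$. Define $\Theta_\varphi:\hat F_2\to\mathrm{GL}_n(\C_\ell[[t]])$ by $x_0\mapsto e^{tX}$ and $x_1\mapsto e^{tY_\varphi}$. The \emph{$\ell$-adic fundamental solution} of \eqref{eq:system} is
\[
G^\varphi(X,Y)(\sigma)(\gamma_z)=\Theta_\varphi(f_\sigma^z).
\]
We call $(X,Y)$ \emph{admissible} if this function of $(\sigma,\gamma_z)$ is independent of $\varphi$.

(iii). Let $X$ and $X+Y$ be the companion matrices, with coefficients in the last row, of $T\prod_{i<n}(T+\bbb_i-1)$ and $\prod_{i\le n}(T+\aaa_i)$. Then \eqref{eq:system} is the hypergeometric equation, and we put
\begin{equation}\label{eq:nF}
{}_nF_{n-1}(\aaa;\bbb\,|\,\gamma_z)(\sigma)
=[G^\varphi(X,Y)(\sigma)(\gamma_z)]_{11}\big|_{t=1}\in\Q_\ell[[\aaa_i,\bbb_i-1]].
\end{equation}
This makes sense because the coefficient of $t^d$ is homogeneous of degree $d$. For $n=2$ it is Furusho's function.

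Put $Z=-X-Y$. A pair $(X,Y)$ has \emph{spectral type} $\mm=(\mm_0,\mm_1,\mm_\infty)$ if $X,Y,Z$ are diagonalizable and the multiplicities of their eigenvalues form these three partitions of $n$. The type is \emph{rigid} if the squares of all its parts add up to $n^2+2$. Our first main theorem is the following classification.

\begin{thm}\label{thm:main}
Let $\mm$ be the spectral type of some irreducible pair. All irreducible pairs of type $\mm$ are admissible if and only if $\mm$ is rigid and $\mm_0=(1^n)$.
\end{thm}

These types were listed by Simpson \cite{Si}. For $n\ge2$, the pair $\{\mm_1,\mm_\infty\}$ is one of
\begin{gather*}
\{(n-1,1),(1^n)\},\qquad \{(k,k),(k,k-1,1)\},\\
\{(k+1,k),(k,k,1)\},\qquad \{(4,2),(2,2,2)\}.
\end{gather*}
By a \emph{Simpson pair} we mean a point of the Zariski closure of the irreducible pairs of such a type. Every pair with $\rk Y\le1$ or $\rk Z\le1$ is a Simpson pair.

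The second theorem concerns convergence. Put $r_\ell=\ell^{-1/(\ell-1)}$ for odd $\ell$, and $r_2=1/4$.

\begin{thm}\label{thm:conv}
(i). Every Simpson pair is admissible. If its entries have absolute value less than $r_\ell$, then its $\ell$-adic fundamental solution converges at $t=1$ for all $(\sigma,\gamma_z)$.

(ii). The series \eqref{eq:nF} is independent of $\varphi$, and converges for all parameters in $\C_\ell$ with $|a_i|_\ell<r_\ell$ and $|b_i-1|_\ell<r_\ell$.

(iii). For every $\ell$ the constant $r_\ell$ is optimal: for $n=2$ and some $(\sigma,\gamma_z)$, the series \eqref{eq:nF} does not converge on the closed polydisc of radius $r_\ell$.
\end{thm}

To state Gauss's theorem, let $\xi_i,\eta_i,\zeta_i$ $(1\le i\le n)$ be the eigenvalues of $X,Y,X+Y$. For a power series $\Gamma$ with constant term $1$, put
\begin{align*}
C_\Gamma(u)&=\Gamma(-\tr Y)\prod_{i}\frac{\Gamma(u-\xi_i)}{\Gamma(u-\zeta_i)},\\
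D_\Gamma(u,v)&=\Gamma(u+v)\Gamma(-u-v)\prod_i
\frac{\Gamma(u-\xi_i)\Gamma(\eta_i-v)}{\Gamma(u+\eta_i)\Gamma(-\xi_i-v)}=\sum_{j,k} d_{jk}u^jv^k,
\end{align*}
and $M_\Gamma=\sum d_{jk}Y^kX^j$. In such formulas $X$, $Y$ and the eigenvalues are tacitly multiplied by $t$. The gamma function of an associator is
\[
\Gamma_\varphi(u)=\exp\sum_{k}\frac{(-1)^{k+1}}k(\varphi|e_0^{k-1}e_1)u^k,
\]
where $(\varphi|W)$ is the coefficient of the word $W$. The series $\Gamma_\sigma$ is defined in the same way from $f_\sigma(e^{e_0},e^{e_1})$, where $f_\sigma$ is the cocycle of the straight path $\mathrm{dch}$ from $\vec{01}$ to $\vec{10}$. Finally, $\Gamma_+(u)=\bigl(u/(e^{u/2}-e^{-u/2})\bigr)^{1/2}$.

\begin{thm}[$\ell$-adic Gauss theorem in rank $n$]\label{thm:gauss}
Let $\sigma\in G_\Q$ and put $G=G^\varphi(X,Y)(\sigma)(\mathrm{dch})$.

(i). If $\rk Y\le1$, then $YC_{\Gamma_+}(X)\,G=YC_{\Gamma_+}(X)\,C_{\Gamma_\sigma}(X)$. In particular, for the pair defining ${}_nF_{n-1}$, the last row $(w_1,\dots,w_n)$ of $YC_{\Gamma_+}(X)$ satisfies
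\[
\sum_iw_iG_{i1}=w_1\,
\frac{\Gamma_\sigma\bigl(\sum\aaa_i-\sum(\bbb_i-1)\bigr)\prod\Gamma_\sigma(\bbb_i-1)}{\prod\Gamma_\sigma(\aaa_i)}.
\]

(ii). If $\rk Z\le1$, then $G=M_{\Gamma_+}^{-1}M_{\Gamma_+\Gamma_\sigma}$.
\end{thm}

It is a consequence of the next result, which extends \cite[Theorems 0.4 and 3.3]{F} and shows how far they can be extended.

\begin{thm}\label{thm:assoc}
Let $(\mu,\varphi)$ be any associator over a field of characteristic $0$.

(i). If $\rk Y\le1$, then $Y\varphi(X,Y)=YC_{\Gamma_\varphi}(X)$.

(ii). If $\rk Z\le 1$, then $\varphi(X,Y)=M_{\Gamma_\varphi}$.

(iii). Let $\mm$ be as in Theorem \ref{thm:main}, with $n\ge2$. The even unitary associators all take the same value on each irreducible pair of type $\mm$ if and only if $\mm=((1^n),(1^n),(n-1,1))$.
\end{thm}

In \S\ref{sec:ham} we study the trace functions attached to the Grothendieck--Teichm\"uller Lie algebra. Independence and convergence are proved in \S\ref{sec:simpson}, and Gauss's theorem in \S\ref{sec:gauss}. The hardest part is the necessity in Theorem \ref{thm:main}. We reduce it to a computation on the Kleinian surfaces $E_6,E_7,E_8$, for non-rigid types in \S\ref{sec:nonrigid} and for rigid types in \S\ref{sec:rigid}. A combinatorial lemma is deferred to the appendix.

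\section{Associators and Fuchsian systems}\label{sec:ham}

In this section we collect the facts on associators that we need. Put $e_\infty=-e_0-e_1$, and let $*$ denote reversal of words. For the definitions and for (A1) and (A2), see \cite[\S\S5--6]{Dr} and \cite[\S2]{F}.

\smallskip
(A1). If $(\mu,\varphi)$ is an associator, then $\varphi$ is group-like without linear terms, and $e^{\mu e_0}\varphi^{-1}e^{\mu e_1}\varphi$ is conjugate to $e^{\mu(e_0+e_1)}$. Rational even unitary associators exist. Every even unitary associator satisfies $\varphi^*=\varphi^{-1}$ and $\Gamma_\varphi=\Gamma_+$.

(A2). The group $\exp\grt$ acts transitively on unitary associators, by $\varphi\circ g=g\,\varphi(e_0,g^{-1}e_1g)$. Thus $\varphi_\tau=\varphi\circ\exp(\tau\psi)$ satisfies
\begin{equation}\label{eq:flow}
d\varphi_\tau/d\tau=\psi\varphi_\tau+\partial_\psi\varphi_\tau,
\end{equation}
where $\partial_\psi$ is the derivation $e_0\mapsto0$, $e_1\mapsto[e_1,\psi]$. The Lie algebra $\grt$ is graded in degrees $\ge3$. For each odd $k\ge3$ it contains a rational element $\psi_k$ of degree $k$ with $(\psi_k|e_0^{k-1}e_1)=k(k+1)$.

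(A3) (Alekseev--Torossian \cite[Theorem 4.1]{AT}). For $\psi\in\grt$ put $u_p=\psi(e_\infty,e_p)$, $p=0,1$, so that $u_1-u_0=\psi$ and $[e_0,u_0]+[e_1,u_1]=0$. Let $u'_p$ be the part of $u_p$ formed by the words ending in $e_p$. Then there is a series $f$ such that, in the space of cyclic words,
\[
\tr(u_0'+u_1')=\tr\bigl(f(e_0+e_1)-f(e_0)-f(e_1)\bigr).
\]

Suppose that $\psi$ has degree $k$, and put $c=(\psi|e_0^{k-1}e_1)$. The relation $[e_0,u_0]+[e_1,u_1]=0$ shows that $u_0$ has no term linear in $e_1$. Comparing such terms, we find $c=0$ for even $k$, and $f(u)=cu^k/k$. Define
\[
H_\psi=\frac{\tr(e_0u_0+e_1u_1)}{k+1},\qquad F_\psi(u)=\frac{cu^{k+1}}{k(k+1)},
\]
and extend linearly in $\psi$. Then $F_\psi$ is even, $F_{\psi_k}=u^{k+1}$, and \eqref{eq:flow} gives
\begin{equation}\label{eq:gammaflow}
\Gamma_{\varphi\circ\exp\psi}=\Gamma_\varphi\cdot\exp F_\psi'.
\end{equation}

The function $H_\psi(X,Y)$ is Drinfeld's Hamiltonian \cite[\S6]{Dr}. The tensor $e_0u_0+e_1u_1$ is cyclically invariant, so
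\[
dH_\psi=\tr(u_0\,dX+u_1\,dY).
\]
For the Lie--Poisson bracket on pairs, $\{H_\psi,H_{\psi'}\}=\pm H_{[\psi,\psi']}$ (loc.\ cit.). Since the $u_p$ are Lie polynomials, $H_\psi$ is unchanged when scalars are added to $X$ and $Y$, and transposition multiplies it by $(-1)^{k+1}$. The $2$- and $3$-cycle relations show that $dH_\psi$, and hence $H_\psi$, is symmetric in $X,Y,Z$.

The next lemma describes the effect of the additive middle convolution \cite{Ka,DR}.

\begin{lem}\label{lem:mc}
Put $\widetilde H(X,Y)=H_\psi(X,Y)-\tr\bigl(F_\psi(X+Y)-F_\psi(X)-F_\psi(Y)\bigr)$. If $\pi_0,\pi_1$ are complementary projectors, then $\widetilde H(T\pi_0,T\pi_1)$ is unchanged when a scalar is added to the matrix $T$.
\end{lem}

\begin{proof}
Put $X=T\pi_0$ and $Y=T\pi_1$. Right multiplication by $\pi_0$ fixes words ending in $X$ and kills those ending in $Y$; the opposite holds for $\pi_1$. So the derivative in the scalar direction is $\tr(u_0'+u_1')-\tr(f(X+Y)-f(X)-f(Y))=0$.
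\end{proof}

\begin{lem}\label{lem:H}
If $\rk Y\le1$, then, with $F=F_\psi$,
\[
H_\psi(X,Y)=\sum_{i,j}F(\zeta_i-\xi_j)-\sum_{i<j}F(\zeta_i-\zeta_j)-\sum_{i<j}F(\xi_i-\xi_j)-F(\tr Y).
\]
\end{lem}

\begin{proof}
Both sides vanish for $n=1$. For $n>1$ we may assume that the pair is generic. Let $\pi_0,\pi_1$ be the projectors of the decomposition $\ker Y\oplus\ker(X-\xi_n)$, and let $T=X+Y-\xi_n$. Then $(T\pi_0,T\pi_1)=(X-\xi_n,Y)$.

Put $T'=X+Y-\zeta_n$. Both $T'\pi_0$ and $T'\pi_1$ map into the hyperplane $\operatorname{im}T'$. There they induce a pair $(X',Y')$ with $\rk Y'\le1$, $\xi'_i=\xi_i-\zeta_n$ and $\zeta_i'=\zeta_i-\zeta_n$ $(i<n)$. By Lemma \ref{lem:mc}, $H_\psi(X,Y)-H_\psi(X',Y')$ equals
\begin{multline*}
\sum_{i\le n}F(\zeta_i-\xi_n)+\sum_{i<n}\bigl(F(\zeta_n-\xi_i)-F(\xi_i-\xi_n)-F(\zeta_i-\zeta_n)\bigr)\\
-F(\tr Y)+F(\tr Y').
\end{multline*}
The formula follows by induction.
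\end{proof}

\begin{lem}\label{lem:rigid}
Let $(X,Y)$ be irreducible of rigid type.

(i). Some linear anti-automorphism $\dagger$ of the matrix algebra fixes $X$ and $Y$.

(ii). Three tangent vectors to the conjugacy classes of $X,Y,Z$ with sum zero have the form $[X,b],[Y,b],[Z,b]$.

(iii). For $\psi\in\grt$ there are $b_0,b_1,b_\infty$, commuting with $X,Y,Z$ respectively, such that $u_p(X,Y)=b_p-b_\infty$. Hence $\psi(X,Y)=b_1-b_0$ and $dH_\psi=\tr(b_0dX+b_1dY+b_\infty dZ)$.
\end{lem}

\begin{proof}
By rigidity \cite[Theorem 1]{C2}, the transposed pair is conjugate to $(X,Y)$. This gives (i); explicit bilinear forms inducing $\dagger$ on Simpson's list are found in \cite{Gl}. The three tangent spaces have total dimension $3n^2-(n^2+2)$, and they span $\mathfrak{sl}_n$ by Schur's lemma. So the triples with sum zero form a space of dimension $n^2-1$, which gives (ii). For (iii), apply (ii) to $[X,u_0],[Y,u_1],0$.
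\end{proof}

\begin{lem}\label{lem:adm}
If $(X,Y)$ is admissible, then $[Y,\psi(X,Y)]=0$ for every rational $\psi\in\grt$ of even degree.
\end{lem}

\begin{proof}
For the loop $x_1$ and complex conjugation $\sigma$, the cocycle is $x_1^{-2}$. Hence $Y_\varphi$ is independent of $\varphi$. If $\psi$ has even degree $k$, then $\varphi'=\varphi\circ\exp\psi$ is again even, and $Y_{\varphi'}-Y_\varphi\equiv t^k[Y,\psi(X,Y)]$ modulo $t^{k+1}$.
\end{proof}

\section{$\ell$-adic solutions of Simpson's systems}\label{sec:simpson}

We show that on a Simpson pair the associator can be replaced by a series with small denominators. Call a series $g(e_0,e_1)$ with constant term $1$ \emph{balanced} if $g^*=g^{-1}$ and $e^{e_0}g^{-1}e^{e_1}g$ is conjugate to $e^{e_0+e_1}$. We do not require $g$ to be group-like. Even unitary associators are balanced, by (A1).

\begin{prop}\label{prop:unique}
For a Simpson pair, $Y_g=g(tX,tY)^{-1}Yg(tX,tY)$ is the same for all balanced $g$.
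\end{prop}

\begin{proof}
The assertion is Zariski closed, so we may assume that the pair is irreducible of rigid type with $\mm_0=(1^n)$. Suppose that $Y_{g'}-Y_g\equiv t^dU$ modulo $t^{d+1}$, where $d\ge1$. Both terms are fixed by $\dagger$, so $U^\dagger=U$.

The minimal polynomial of $Y$ kills $Y_g$ and $Y_{g'}$. Hence $U$ is tangent to the class of $Y$. The same argument, applied to $t^{-1}\log(e^{tX}e^{tY_g})$ and its analogue for $g'$, shows that $U$ is tangent to the class of $X+Y$. Lemma \ref{lem:rigid}(ii) for $0,U,-U$ gives $U=[Y,b]$ with $[X,b]=0$. Since $X$ has distinct eigenvalues, $b$ is a polynomial in $X$. So $b^\dagger=b$ and $U^\dagger=-U$. Thus $U=0$.
\end{proof}

Let $\pi=\ell^{1/(\ell-1)}$ for odd $\ell$, and $\pi=4$ for $\ell=2$, so that $|\pi|_\ell=r_\ell$. Put $R=\Z_\ell[\pi]\langle\langle e_0/\pi,e_1/\pi\rangle\rangle$. Denominators of actual associators are studied in \cite{APS}. For balanced series there is a direct argument.

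\begin{prop}\label{prop:integral}
The ring $R$ contains a balanced series.
\end{prop}

\begin{proof}
Let $g,h\in1+2R$ be even, with constant term $1$ and $gg^*=hh^*=1$. Consider
\[
\mathcal E=e^{e_0/2}g^{-1}e^{e_1}g\,e^{e_0/2}-h^{-1}e^{e_0+e_1}h.
\]
Both terms are congruent to $1+e_0+e_1$ modulo $2\pi R$. For odd $\ell$ this follows from $|\pi^k/k!|_\ell\le|\pi|_\ell$. For $\ell=2$ it follows from $e^{e_0/2}\in1+2R$ and $4^k/k!\in8\Z_2$ $(k\ge2)$. So $\mathcal E\in2\pi R$. Starting with $g=h=1$, we remove the lowest homogeneous term $\varepsilon$ of $\mathcal E$ repeatedly.

The term $\varepsilon$ is also the lowest term in the difference of the two logarithms. Both logarithms are odd and fixed by $*$. By the Campbell--Hausdorff formula, both equal $e_0+e_1$ in the space of cyclic words. Hence $\varepsilon$ has odd degree $d\ge3$, $\varepsilon^*=\varepsilon$, and its coefficients add up to zero on each cyclic class of words. Here we use the letters $e_1/\pi$ and $(e_0+e_1)/\pi$.

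As $d$ is odd, a cyclic class stable under $*$ contains exactly one palindrome. It follows that $\varepsilon/2\pi$ is an integral combination of elements $(W-W')+(W-W')^*$ with $W,W'$ cyclically equivalent. Each $W-W'$ is a sum of commutators of a letter with a word. Therefore
\[
\varepsilon=2[e_1,a]+2[e_0+e_1,b],\qquad a^*=-a,\quad b^*=-b,
\]
with $a,b\in R$ of degree $d-1$. Replace $g$ by $g(1-a)(1+a)^{-1}$ and $h$ by $h(1+b)(1-b)^{-1}$. This preserves all the conditions and removes $\varepsilon$. In the limit $\mathcal E=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:conv}(i), (ii).}
Admissibility follows from Proposition \ref{prop:unique}. This also proves the sufficiency in Theorem \ref{thm:main}. Take $g$ from Proposition \ref{prop:integral}. The elements of $R$ with constant term $1$ form a pro-$\ell$ group, so $x_0\mapsto e^{e_0}$, $x_1\mapsto g^{-1}e^{e_1}g$ extends to $\hat F_2\to R^\times$. By Proposition \ref{prop:unique}, its evaluation at $(tX,tY)$ is $\Theta_\varphi$. This gives (i). The companion matrices have entries in $\Z[\aaa_i,\bbb_i]$. So the part of degree $d$ of \eqref{eq:nF} has coefficients in $\pi^{-d}\Z_\ell[\pi]$, which gives (ii).\qed

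\section{$\ell$-adic Gauss hypergeometric theorem in rank $n$}\label{sec:gauss}

We first treat even associators, by the classical computation of hypergeometric monodromy (cf.\ \cite{BH}), and then let $\grt$ act.

Let $A,B$ have simple eigenvalues $A_i,B_j$ and spectral projectors $P_i,Q_j$, and suppose that $\rk(B-A)=1$. Then
\begin{align}
\tr((B-A)P_i)&=-\frac{\prod_k(A_i-B_k)}{\prod_{k\ne i}(A_i-A_k)},\label{eq:res1}\\
\tr(Q_jP_i)&=\frac{\prod_{k\ne j}(A_i-B_k)\prod_{k\ne i}(B_j-A_k)}{\prod_{k\ne i}(A_i-A_k)\prod_{k\ne j}(B_j-B_k)}.\label{eq:res2}
\end{align}
The first formula comes from the residues of $\det(u-B)/\det(u-A)$. The second follows from the first, because $(B_j-A_i)^2\tr(Q_jP_i)=\tr((B-A)P_i)\tr((B-A)Q_j)$. We also use
\begin{equation}\label{eq:sinh}
e^u-e^v=(u-v)\,e^{(u+v)/2}\,\Gamma_+(u-v)^{-2}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:assoc}(i), (ii).}
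By rescaling and density, we may assume that $\mu=1$ and that the pair is generic, hence irreducible of rigid type. Let $P_i$ be the spectral projectors of $X$ and, in case (ii), let $Q_j$ be those of $Y$. Write $\Phi=\varphi(X,Y)$. There are scalar series with constant term $1$ such that
\[
Y\Phi P_i=c_iYP_i\ \text{ in case (i)},\qquad Q_j\Phi P_i=c_{ij}Q_jP_i\ \text{ in case (ii)}.
\]
We must show that $c_i=C_{\Gamma_\varphi}(\xi_i)$ and $c_{ij}=D_{\Gamma_\varphi}(\xi_i,\eta_j)$.

\emph{Even associators.} Here $\Phi^\dagger=\Phi^{-1}$, so
\[
\tr(Y_\varphi P_i)=c_i^2\tr(YP_i),\qquad \tr(\Phi^{-1}Q_j\Phi P_i)=c_{ij}^2\tr(Q_jP_i).
\]
By (A1), $e^Xe^{Y_\varphi}$ is conjugate to $e^{X+Y}$. In case (i), apply \eqref{eq:res1} to $(X,X+Y)$ and to $(e^X,e^Xe^{Y_\varphi})$, noting that $e^{Y_\varphi}=1+\frac{e^s-1}sY_\varphi$ with $s=\tr Y$. In case (ii), apply \eqref{eq:res2} to $(X,-Y)$ and to $(e^X,e^{-Y_\varphi})$. Dividing and using \eqref{eq:sinh}, we get $c_i^2=C_{\Gamma_+}(\xi_i)^2$ and $c_{ij}^2=D_{\Gamma_+}(\xi_i,\eta_j)^2$. The constant terms fix the signs.

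\emph{General associators.} Replace $\varphi$ by $\varphi\circ\exp\psi$, and take $b_p$ from Lemma \ref{lem:rigid}(iii). Since $[Y,\psi(X,Y)]=[b_0,Y]$, equation \eqref{eq:flow} becomes $d\Phi/d\tau=b_1\Phi-\Phi b_0$. So $\Phi$ is replaced by $e^{b_1}\Phi e^{-b_0}$. The eigenvalues of the $b_p$ that we need are read from $dH_\psi$, using Lemma \ref{lem:H}. Put $f=F'_\psi$, an odd function. In case (i), with $\xi,\zeta$ as independent variables, $\log c_i$ increases by
\[
-\partial_{\xi_i}H_\psi=f(-\tr Y)+\sum_k\bigl(f(\xi_i-\xi_k)-f(\xi_i-\zeta_k)\bigr).
\]
In case (ii) we apply Lemma \ref{lem:H} to $(X,Z)$. Then $\log c_{ij}$ increases by
\[
(\partial_{\eta_j}-\partial_{\xi_i})H_\psi=\sum_{k\ne i}\bigl(f(\xi_i-\xi_k)-f(-\xi_k-\eta_j)\bigr)+\sum_{k\ne j}\bigl(f(\eta_k-\eta_j)-f(\xi_i+\eta_k)\bigr).
\]
By \eqref{eq:gammaflow}, these are also the increments of $\log C_{\Gamma_\varphi}(\xi_i)$ and $\log D_{\Gamma_\varphi}(\xi_i,\eta_j)$. Transitivity in (A2) finishes the proof.\qed

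\medskip
\noindent{\bf Proof of Theorem \ref{thm:gauss}.}
The series $\varphi'=\varphi\cdot f_\sigma(e^{e_0},\varphi^{-1}e^{e_1}\varphi)$ is an associator, with $\mu$ the cyclotomic character of $\sigma$, and $\Gamma_{\varphi'}=\Gamma_+\Gamma_\sigma$ \cite[\S2]{F}. We have $\varphi(X,Y)G=\varphi'(X,Y)$. Apply Theorem \ref{thm:assoc} to $\varphi$ and $\varphi'$. For the last formula in (i), note that the companion matrix $X$ kills the first basis vector.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:conv}(iii).}
Take $n=2$, $p=1-\bbb_1$, and the cocycle $x_1^{-2}$ of Lemma \ref{lem:adm}. Write $C=C_{\Gamma_+}$ and $s=\tr Y$. Theorem \ref{thm:assoc}(i) and its image under $\dagger$ give $Y_\varphi=C(X)YC(X)$. So the series \eqref{eq:nF} is
\[
1-\aaa_1\aaa_2\,\frac{e^{-2s}-1}{s}\,C(0)\,\frac{C(p)-C(0)}p.
\]
At $\aaa_1=\aaa_2=0$ we have $s=-p$, $C(0)=\Gamma_+(p)^2$ and $C(p)=1$. Hence the coefficient of $\aaa_1\aaa_2$ is $U(p)/p$, where
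\[
U(p)=(e^p+1)\bigl(e^{p/2}-e^p/E(p)\bigr),\qquad E(p)=(e^p-1)/p.
\]
It suffices to show that $U(\pi T)$ is not in the Tate algebra. For $\ell=2$, the series $e^{4T}$, $e^{4T}+1$ and $E(4T)$ are units of that algebra, while $e^{2T}$ does not belong to it. For odd $\ell$, the series $U(\pi T)$ is integral, with reduction $2(1-1/\bar E)$. The monomials occurring in the reduction $\bar E$ of $E(\pi T)$ are exactly the $T^{\ell^k-1}$. So $\bar E$ is not a rational function, and the reduction of $U(\pi T)$ is not a polynomial.\qed

\section{Kleinian surfaces and non-rigid systems}\label{sec:nonrigid}

The rest of the paper is algebraic, and we identify $\C_\ell$ with $\C$ as abstract fields. A \emph{generic} point is one outside a suitable countable union of proper subvarieties. We use Crawley-Boevey's description of Fuchsian systems by quivers \cite{C2}.

Fix disjoint ordered sets $J_0,J_1,J_\infty$ indexing the distinct eigenvalues. Let $\Lambda$ be the lattice of integer vectors $\alpha=\sum m_j(\alpha)\epsilon_j$ whose three sums $\sum_{j\in J_p}m_j(\alpha)$ have a common value $n(\alpha)$, the \emph{rank}. With the form
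\[
(\alpha,\alpha')=\sum_j m_j(\alpha)m_j(\alpha')-n(\alpha)n(\alpha'),
\]
it is the root lattice of a star with three legs. The simple roots $\alpha_i$ on the legs are the $\epsilon_{j+1}-\epsilon_j$, and the central one is the sum of the three first $\epsilon_j$. Let $W$ be the Weyl group and put $p(\alpha)=1-(\alpha,\alpha)/2$.

Orient the arrows $v$ towards the centre, and add reverse arrows $\bar v$. The moment map has components $\bmu_i=\sum_{h(v)=i}v\bar v-\sum_{t(v)=i}\bar vv$. For $\lambda\in\Hom(\Lambda,\C)$, a \emph{$\lambda$-module} is a representation with $\bmu_i=\lambda(\alpha_i)$ for all $i$. A \emph{brick} is a module with only scalar endomorphisms. Write $\mathcal N(\lambda,\alpha)$ for the affine quotient of $\bmu^{-1}(\lambda)$ in dimension $\alpha$.

Suppose that $X,Y,Z$ each preserve a flag, and act on the successive quotients by scalars $\xi_j$, with $j\in J_0,J_1,J_\infty$ respectively. The three flags then form a $\lambda$-module with $\lambda=-\sum\xi_jm_j$. Up to adding scalars, $X=v_0\bar v_0$ and $Y=v_1\bar v_1$, where $v_p$ is the arrow from leg $p$ to the centre. We regard $H_\psi$ as the function $H_\psi(v_0\bar v_0,v_1\bar v_1)$ on representations (cf.\ \cite{Gi}). When the $\xi_j$ are distinct within each $J_p$, simple modules of positive rank correspond to irreducible pairs with these eigenvalues and with multiplicities $m_j$. We use the following results.

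\smallskip
(Q1) (\cite[Theorems 1.1, 1.2]{C1}). Let $\Sigma_\lambda$ be the set of positive roots $\alpha$ killed by $\lambda$ such that $p(\alpha)>\sum p(\theta_r)$ for every proper decomposition $\alpha=\sum\theta_r$ into positive roots killed by $\lambda$. A simple $\lambda$-module of dimension $\alpha$ exists exactly when $\alpha\in\Sigma_\lambda$. Then $\bmu^{-1}(\lambda)$ is irreducible, and it is one orbit if $\alpha$ is real. As a map to tuples of total trace zero, $\bmu$ is smooth at bricks. It is flat if $p(\alpha)\ge\sum p(\theta_r)$ for all decompositions into positive roots.

(Q2) (\cite{CK}). For $\lambda$-modules $M,M'$ of dimensions $\alpha,\alpha'$,
\[
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\alpha,\alpha').
\]

(Q3) (\cite[\S5]{CH}). If $\lambda(\alpha_i)\ne0$, a reflection functor gives an isomorphism $\mathcal N(\lambda,\alpha)\cong\mathcal N(s_i\lambda,s_i\alpha)$. The paths of length two through $i$ form, with suitable signs, an endomorphism $T$ of the sum of the neighbouring spaces. The functor replaces $T$ by $T-\lambda(\alpha_i)$. It uses only the relation at $i$, and changes the other $\bmu_j$ by scalars. It is a Poisson map, being a translation of the conjugacy class of $T$.

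\begin{lem}\label{lem:refl}
A reflection functor changes $H_\psi$ by a polynomial in $\lambda$. If $\psi$ has even degree, it preserves $H_\psi$, even when the relations at the other vertices are not imposed.
\end{lem}

\begin{proof}
A reflection on a leg changes $v_p\bar v_p$ at most by a scalar. At the centre, apply Lemma \ref{lem:mc} to the block of $T$ belonging to legs $0$ and $1$. The correction term depends only on the eigenvalues of $X,Y,Z$, and $F_\psi=0$ in even degree.
\end{proof}

Now let the star be $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, with minimal imaginary root $\delta$, and put $\mathfrak h=\delta^\perp$. By \cite{Kr,CS}, the family $\mathcal N(\lambda,\delta)$ over $\mathfrak h$ is the pull-back of the semiuniversal deformation of the Kleinian singularity along $\mathfrak h\to\mathfrak h/W$. The singular points of a fibre correspond, with their types, to the components of the finite root system killed by $\lambda$. Give $X,Y,\lambda$ degree $1$. The family has a homogeneous equation
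\[
z^2=\Psi(x,y;\lambda),\qquad \deg(x,y,z)=(3,4,6),\ (4,6,9),\ (6,10,15)
\]
respectively. By degrees, the Poisson bracket is a nonzero constant times the Jacobian bracket. In particular $\{x,y\}$ is a nonzero constant times $z$.

\begin{prop}\label{prop:klein}
Let $\psi=[\psi_3,\psi_5]$ for $\tilde E_6,\tilde E_7$, and $\psi=[\psi_5,\psi_9]$ for $\tilde E_8$. Up to a nonzero constant, $H_\psi=xz$ for $\tilde E_6$, and $H_\psi=z$ for $\tilde E_7,\tilde E_8$.
\end{prop}

\begin{proof}
Write $H_k=H_{\psi_k}$. By symmetry, the order of the legs is irrelevant.

\emph{Step 1: on some fibre, $1$ and the two Hamiltonians are linearly independent.} For $F=u^{k+1}$ put $K(u)=F(u+1)+F(u-1)-2F(u)-2F(1)$. For $k=3,5,9$ this is
\[
12u^2,\qquad 30u^4+30u^2,\qquad 90u^8+420u^6+420u^4+90u^2.
\]
Let $V(t_1,\dots,t_r)$ be the companion pair with $\xi=(t_1,\dots,t_r,1)$ and $\zeta=(t_1+1,\dots,t_r+1,0)$. Let $L(t)$ be the pair of scalars $(t,1)$. By Lemma \ref{lem:H}, the values of $H_k$ at $L(t)$, $V(t)$, $V(t,t')$ are
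\[
0,\qquad -K(t),\qquad K(t-t')-K(t)-K(t').
\]
In each case we give three points of one fibre, and the values of $H_k$ up to a common additive constant.

For $\tilde E_6$ take $V(1,3)$, $L(1)\oplus V(3)$ and $L(3)\oplus V(1)$. The values are $K(2),K(1),K(3)$. Independence holds because $(4,16),(1,1),(9,81)$ are not collinear.

For $\tilde E_7$ take $L(a)\oplus V(b,c)$ with $\{a,b,c\}=\{1,2,4\}$, so that $Y$ is a projector of rank two. The values are $K(a)+K(b-c)$. Independence holds because $(5,17),(13,97),(17,257)$ are not collinear.

For $\tilde E_8$ let $\{a,b,c\}$ be the cube roots of unity. Let $V^\pm$ be a pair of size three such that $X+Y$ is nilpotent, $Y\pm\frac12$ has rank one, and $X$ has eigenvalues $a\mp\frac12,b\pm\frac12,c\pm\frac12$. The three choices of $a$ give three points $V^+\oplus V^-$ of one fibre. By Lemma \ref{lem:H}, the values are $3K(a)+K(b-c)$. Since $(b-c)^2=-3a^2$, they are, up to constants, $360a$ for $k=5$ and $7560a^2+5040a$ for $k=9$. Independence follows.

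\emph{Step 2: $\tilde E_7$ and $\tilde E_8$.} By degrees, the two Hamiltonians are $cx$ and $c'y+q(\lambda)x$ modulo $\C[\mathfrak h]$, with constants $c,c'$. Step 1 gives $cc'\ne0$, and their bracket is $cc'\{x,y\}$.

\emph{Step 3: $\tilde E_6$.} We use the standard form
\[
\Psi=x^4+y^3+t_2x^2y+t_5xy+t_6x^2+t_8y+t_9x+t_{12}.
\]
The coordinate ring is generated over $\C[\mathfrak h]$ by traces of cycles. The relations on the legs reduce these to traces of words in $X,Y$. By (Q3), each reflection gives a graded automorphism of this ring which is trivial modulo $\lambda$. So it adds to each of $x,y,z$ only terms of lower degree in $x,y$, and it preserves the shape of the equation. The absence of $z,xz,yz,xy^2,y^2,x^3$ from the equation forces it to fix $x,y,z$.

By Lemma \ref{lem:refl}, the coefficients of the nonconstant monomials of $H_k$ are therefore Weyl invariant. There are no invariants of degree $1$ or $3$. So, modulo $\C[\mathfrak h]$,
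\[
H_3=cy,\qquad H_5=c'x^2+c''z+q(\lambda)y.
\]
Transposition fixes $H_5$. It also fixes $x$ and $y$, because cyclic words of length at most $5$ in two letters are invariant under reversal. It changes the sign of the Poisson bracket, hence that of $z$. Thus $c''=0$. Step 1 gives $cc'\ne0$, and $\{H_3,H_5\}=2cc'x\{y,x\}$.
\end{proof}

\begin{prop}\label{prop:nonrigid}
Let $\mm$ be as in Theorem \ref{thm:main}. If all irreducible pairs of type $\mm$ are admissible, then $\mm$ is rigid.
\end{prop}

\begin{proof}
Otherwise its vector $\alpha$ is an imaginary root. By (Q1), $\alpha\in\Sigma_\lambda$ for some $\lambda$, and hence for generic $\lambda\in\alpha^\perp$. Let $\psi$ be rational of even degree. By Lemma \ref{lem:adm}, the Hamiltonian vector field $([X,u_0],[Y,u_1])$ equals $([X,u_0],[Y,u_0])$. So it vanishes on the connected symplectic variety of simple modules, and $H_\psi$ is constant there. Transposition changes its sign, so $H_\psi=0$ on $\mathcal N(\lambda,\alpha)$. By Lemma \ref{lem:refl}, we may keep this conclusion while moving $\alpha$ into the fundamental region.

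We claim that $\bmu$ is now flat. By \cite[Theorem 8.1]{C1} and \cite[\S5]{C2}, either $\alpha\in\Sigma_0$, or $\alpha=k\delta$, or $\alpha=k\delta+\alpha_i$. Here $k\ge2$, $\delta$ belongs to an affine subdiagram, and $i$ is a further vertex joined to an extending vertex $o$. In the first case (Q1) applies. The second is excluded by $\alpha\in\Sigma_\lambda$. In the third, every positive root $\theta\le\alpha$ has $p(\theta)$ at most its coefficient at $o$, because the affine form is positive semidefinite. Since $p(\alpha)=k$, (Q1) applies again. By flatness, $H_\psi$ vanishes on $\bmu^{-1}(0)$ too.

Choose a minimal nonzero $\theta$ with $0\le\theta\le\alpha$ and $(\theta,\theta)\le0$. Its support is connected and its height exceeds $2$. Minimality gives $2(\theta,\alpha_i)\le(\theta,\theta)$ on the support. Summing with the coefficients of $\theta$, we find that all these numbers vanish. So $\theta=\delta$ for an affine subdiagram, which must be $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.

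By Proposition \ref{prop:klein}, some $H_\psi$ with $\psi$ of even degree is nonzero on some $0$-module of dimension $\delta$. Adding the module of dimension $\alpha-\delta$ with zero arrows gives a contradiction.
\end{proof}

\section{Rigid systems with a multiple exponent}\label{sec:rigid}

For rigid types the moduli space is a point, so we use the derivative of $H_\psi$ in place of its value. Let $\bullet$ denote the last index of $J_0$, and also the end vertex of leg $0$. Then $\dim M_\bullet=m_\bullet$. Throughout, $\psi$ is rational and homogeneous of even degree.

Up to sign, the Hamiltonian vector field of $H_\psi$ is the derivation $\mathcal D$ with $\mathcal Dv_p=u_pv_p$ and $\mathcal D\bar v_p=-\bar v_pu_p$ $(p=0,1)$, and zero on the other arrows. It kills $\bmu$. Let $M$ be a brick whose dimension is a real root. By (Q2), $\Ext^1(M,M)=0$. So there is $A^M=(A_i)\in\prod\operatorname{End}(M_i)$, unique up to a scalar, such that $\mathcal D$ acts on the arrows of $M$ by the commutator with $A^M$. Equivalently,
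\begin{equation}\label{eq:lagrange}
dH_\psi=\pm\sum_i\tr(A_i\,d\bmu_i)\quad\text{at }M.
\end{equation}
For generic $\lambda$ and positive rank, we may take $A=-b_\infty$ at the centre and $A=-b_p$ on leg $p$, with $b_p$ as in Lemma \ref{lem:rigid}. Thus $A_\bullet$ is the restriction of $-b_0$ to the eigenspace of $X$ with index $\bullet$.

For two such bricks, write $M'\prec M$ if $\Hom(M',M)\ne0$ and all its nonzero elements are injective.

\begin{lem}\label{lem:sub}
If $M'\prec M$, then $A^{M'}_\bullet$ is, up to adding a scalar, the restriction of $A_\bullet^M$ to an invariant subspace.
\end{lem}

\begin{proof}
A homomorphism $f$ commutes with each $\mathcal Dv$ and $\mathcal D\bar v$. Hence $f\mapsto A^Mf-fA^{M'}$ preserves $\Hom(M',M)$. Take an eigenvector.
\end{proof}

Let $\alpha$ be a positive real root. Choose simple reflections $s_{i_1},\dots,s_{i_{N-1}}$ which successively lower its height and carry it to a simple root $\alpha_{i_N}$. Put
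\begin{equation}\label{eq:inv}
w_r=s_{i_1}\cdots s_{i_{r-1}},\qquad \gamma_r=w_r\alpha_{i_r}\qquad(1\le r\le N).
\end{equation}
Then $\gamma_N=\alpha$ and $(\alpha,\gamma_r)>0$. In particular no two $\gamma_r$ are opposite, so the word is reduced. The positive roots made negative by $w_r^{-1}$ are exactly $\gamma_1,\dots,\gamma_{r-1}$.

\begin{lem}\label{lem:wall}
Let $\gamma$ be a positive real root. Suppose that $\gamma=\gamma_r$ with $r<N$, or that $\alpha-\gamma$ is a positive real root. For generic $\lambda\in\alpha^\perp\cap\gamma^\perp$ there are bricks $M'\prec M$ of dimensions $\gamma$ and $\alpha$.
\end{lem}

\begin{proof}
The real roots in the plane spanned by $\alpha,\gamma$ form a root system of rank two, with positive basis $\theta,\theta'$ and $(\theta,\theta')=-k\le0$ \cite[\S3]{Dy}. The positive imaginary roots in the plane lie in the interior of the cone on $\theta,\theta'$. So there are simple $\lambda$-modules $S,S'$ of dimensions $\theta,\theta'$, and $\dim\Ext^1(S',S)=k$. The extensions of sums of copies of $S'$ by sums of copies of $S$ form a full subcategory, equivalent to the representations of the Kronecker quiver with $k$ arrows.

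If $\alpha-\gamma$ is a positive real root, then $k=1$ and we may take $\theta=\gamma$. Let $M'=S$, and let $M$ be the nonsplit extension.

If $\gamma=\gamma_r$, the linear function $\operatorname{ht}\circ\, w_N^{-1}$ is negative on $\gamma$ and positive on $\alpha$. Name the basis so that it is negative on $\theta$. Then $\theta$ occurs in \eqref{eq:inv}, so $(\alpha,\theta)>0$. Moreover $\gamma$ precedes $\alpha$ when the rays of the cone are ordered from $\theta$ to $\theta'$. For $k\le1$ we are in the previous case.

For $k\ge2$, the positive real roots pairing positively with $\theta$ are, in this order, the dimensions of the preprojective bricks $I_0=S,I_1,\dots$. So we may take $M'=I_a$ and $M=I_b$ with $a<b$, and $\Hom(I_a,I_b)\ne0$. The image of a nonzero map is a sum of modules $I_c$ with $c\ge a$. Dimensions increase with $c$, so the map is injective.
\end{proof}

Let $\mathcal B$ be the variety of pairs $(\lambda,M)$ with $M$ a brick of dimension $\alpha$. It is smooth over $\alpha^\perp$, orbits are open in the fibres, and the generic fibre is one orbit. Its image contains the complement of the hyperplanes $\gamma_r^\perp$ $(r<N)$, by (Q3). It contains their generic points, by Lemma \ref{lem:wall}. Hence the invariant regular functions
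\[
P_j^\alpha=\tr\bigl((\ad A_\bullet)^j\bigr)\qquad(j\ge1)
\]
on $\mathcal B$ descend to polynomials on $\alpha^\perp$.

\begin{defn}
A real root $\alpha$ with $m_\bullet(\alpha)\ge2$ is \emph{good} if, for some $\psi$, there is no nonzero linear form $l$ on $\alpha^\perp$ such that $l^j$ divides $P_j^\alpha$ for all $j$.
\end{defn}

\begin{prop}\label{prop:good}
(i). Every real root $\gamma$ with $m_\bullet(\gamma)=2$ is good.

(ii). Goodness is preserved by the stabilizer in $W$ of the function $m_\bullet$.

(iii). Let $\gamma$, $\theta$ and $\gamma+\theta$ be positive real roots, with $m_\bullet(\theta)\ge0$. Suppose that $m_e(\gamma)=0\ne m_e(\theta)$ for some index $e$. If $\gamma$ is good, so is $\gamma+\theta$.
\end{prop}

\begin{proof}
(i). Append an index $\circ$ to $J_0$, and let $\beta=\epsilon_\circ-\epsilon_\bullet$ be the new simple root. Then $\nu=\gamma+\beta$ is an indivisible isotropic root, orthogonal to $\gamma$ and $\beta$. Take $\lambda$ generic in $\gamma^\perp\cap\beta^\perp$. Let $M$ be the simple module of dimension $\gamma$, and $S$ that of dimension $\beta$.

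Consider the representations of dimension $\gamma$ satisfying all relations except the one at $\bullet$. Their quotient is smooth at $M$, and $d\bmu_\bullet$ identifies its tangent space with $\mathfrak{sl}(M_\bullet)$. In this quotient, $\mathcal N(\lambda,\nu)$ is the hypersurface where $\bmu_\bullet-\lambda(\alpha_\bullet)$ is nilpotent. So $M\oplus S$ is a node, with the same tangent space. The flow of $\mathcal D$, followed by the action of $\exp(-\tau A^M)$, fixes $M$ and conjugates $\bmu_\bullet$ by $\exp(-\tau A_\bullet)$. Hence the linearization of the Hamiltonian vector field at the node is $\pm\ad A_\bullet$.

Reflections that lower the height carry $\nu$ to the root $\delta$ of an affine subdiagram \cite[Proposition 5.7]{Kac}. The roots used are not orthogonal to $\nu$, so they are not killed by $\lambda$, and the images of $\gamma,\beta$ stay positive. By (Q3) and Lemma \ref{lem:refl}, we may compute $P_2^\gamma$ on the Kleinian family. The parameter space $\gamma^\perp\cap\beta^\perp$ maps linearly onto a root hyperplane $\kappa^\perp\subset\mathfrak h$.

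Over a generic point of $\kappa^\perp$ there is a unique node. Its coordinates are rational in $\lambda$ and integral over $\C[\kappa^\perp]$, so they are polynomials. Let $\Delta$ be the Hessian determinant of $\Psi$ at the node. By Proposition \ref{prop:klein}, $P_2^\gamma$ is a nonzero constant times $\Delta$ for $\tilde E_7,\tilde E_8$, and times $x^2\Delta$ for $\tilde E_6$.

The nonzero polynomial $\Delta$ has degree $h-2$, where $h=12,18,30$ is the Coxeter number. The root $\kappa$ lies in $h-2$ subsystems of type $A_2$. Each gives a hyperplane in $\kappa^\perp$ on which the node becomes an $A_2$ singularity, so that $\Delta$ vanishes. Thus $\Delta$ is a product of distinct linear forms.

For $\tilde E_6$, the coordinate $x$ of the node is a cubic form invariant under $W(A_5)$. It is nonzero, because $x$ does not vanish identically on the irreducible critical locus of the semiuniversal deformation. So it is a multiple of the irreducible cubic $\sum_{i=1}^6t_i^3$ on $\sum t_i=0$. In no case does the square of a linear form divide $P_2^\gamma$.

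(ii). As $m_\bullet$ is a fundamental weight, its stabilizer is generated by the $s_i$ with $i\ne\bullet$. Impose all relations except the one at $\bullet$. Then \eqref{eq:lagrange} determines $A_\bullet$ modulo scalars from $dH_\psi$ and $d\bmu_\bullet$. Both are preserved by the reflection functor at $i$, by (Q3) and Lemma \ref{lem:refl}.

(iii). The pair attached to $\gamma$ does not involve $\xi_e$, so neither does $P_j^\gamma$. Adjusting $\xi_e$ gives a linear retraction $\varrho:\gamma^\perp\to\gamma^\perp\cap\theta^\perp$ with $P_j^\gamma=P_j^\gamma\circ\varrho$.

Suppose that $l^j$ divides $P_j^{\gamma+\theta}$ for all $j$. By Newton's identities, the eigenvalues of $\ad A_\bullet$ for $\gamma+\theta$ are locally $O(|l|)$. By Lemmas \ref{lem:sub} and \ref{lem:wall}, they include the eigenvalues for $\gamma$ at generic points of $\gamma^\perp\cap\theta^\perp$. So $P_j^\gamma=O(|l\circ\varrho|^j)$ locally. Then either $l\circ\varrho$ is nonzero and its $j$-th power divides $P_j^\gamma$ for all $j$, or all $P_j^\gamma$ vanish. Both are impossible for the $\psi$ that makes $\gamma$ good.
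\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Sufficiency was proved in \S\ref{sec:simpson}. Suppose that all irreducible pairs of type $\mm$ are admissible. By Proposition \ref{prop:nonrigid}, its vector $\alpha$ is a real root. Assume that $\mm_0\ne(1^n)$, and order $J_0$ so that $m_\bullet(\alpha)\ge2$.

For generic $\lambda$ and every $\psi$, Lemmas \ref{lem:adm} and \ref{lem:rigid} show that $b_0$ commutes with both $X$ and $Y$. So it is a scalar. Hence $\ad A_\bullet=0$ on all bricks of dimension $\alpha$, and $\alpha$ is not good.

Let $\gamma$ be the first root in \eqref{eq:inv} with $m_\bullet(\gamma)\ge2$. It is good by Lemma \ref{lem:app} below, so $\gamma\ne\alpha$. Consider the linear form $l(\lambda)=\lambda(\alpha)$ on $\gamma^\perp$. By Lemmas \ref{lem:sub} and \ref{lem:wall}, over each generic point of $l=0$ there is a brick of dimension $\gamma$ with $\ad A_\bullet=0$. So $\ad A_\bullet$ vanishes on a component of the smooth divisor $l=0$ in the variety $\mathcal B$ of $\gamma$. Therefore $l^j$ divides $P_j^\gamma$ for all $j$ and all $\psi$. This is a contradiction.\qed

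\medskip
\noindent{\bf Proof of Theorem \ref{thm:assoc}(iii).}
Adding scalars to $X,Y$ does not change $\varphi(X,Y)$, so sufficiency follows from part (ii). Conversely, suppose that $\varphi(X,Y)$ is independent of $\varphi$. Since $\varphi(Y,X)=\varphi(X,Y)^{-1}$, both $(X,Y)$ and $(Y,X)$ are admissible. By Theorem \ref{thm:main}, $\mm_0=\mm_1=(1^n)$, and the squares of the parts of $\mm_\infty$ add up to $(n-1)^2+1$. This forces $\mm_\infty=(n-1,1)$.\qed

\begin{rem}
Theorem \ref{thm:main} classifies spectral types. Special pairs of other types can be admissible, for instance the symmetric powers of a $2\times2$ pair. We do not treat Euler's transformation formula \cite[Theorem 0.3]{F}, nor the comparison with the adelic function asked for in \cite{AO}.
\end{rem}

\appendix
\section{On the first root with a multiple exponent}

We prove the lemma used in the proof of Theorem \ref{thm:main}. The partitions that occur are simply reducible in the sense of Oshima, and Step 2 is part of his classification \cite{Os}. We include a direct argument.

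\begin{lem}\label{lem:app}
The first root $\gamma_r$ in \eqref{eq:inv} with $m_\bullet(\gamma_r)\ge2$ is good.
\end{lem}

\begin{proof}
Enlarge $\Lambda$ by $\beta=\epsilon_\circ-\epsilon_\bullet$ as before, so that $m_\bullet=-(\beta,\cdot)$ on $\Lambda$. The letter $W$ still denotes the Weyl group of $\Lambda$. Every element of $W\beta$ has $m_\circ=1$. Real roots of rank zero are differences $\epsilon_{j'}-\epsilon_j$, and those of positive rank have nonnegative multiplicities.

Call $\beta'\in W\beta$ \emph{small} if $(\beta',\theta)\le1$ for all real roots $\theta\in\Lambda$ of positive rank.

\emph{Step 1.} Let $\beta'$ be small, of rank $n\ge2$. Let $L\in\Lambda$ be a root of rank one formed from an index of maximal multiplicity at each of $0,1,\infty$; the index $\circ$ can be avoided. Since $\sum m_j^2=n^2+2$, the three maxima add up to more than $n$. So $(\beta',L)=1$, and they add up to $n+1$.

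The root $s_L\beta'=\beta'-L$ is again small. Indeed, if $(L,\theta)>0$, then $(\beta'-L,\theta)\le0$. Otherwise $s_L\theta$ has positive rank, and $(s_L\beta',\theta)=(\beta',s_L\theta)\le1$.

\emph{Step 2. If one partition of a small root has a unique largest part, and this part is at least $3$, then another partition is $(1^n)$.}

Apply Step 1 $n-2$ times. Each time, exactly one of the three maxima drops, and at the end all three equal $1$. This divides $\{1,\dots,n-2\}$ into three sets of drop times. If $0$ and $n$ are added to one of these sets, the successive gaps are the parts of the conjugate partition in nondecreasing order.

The set containing $n-2$ has gaps at most $2$, so it is $\{1,\dots,d,d+2,d+4,\dots,n-2\}$ for some $d\ge0$. If $d=n-2$, the other two sets are empty. If not, the remaining times all have the parity of $n-3$. The set containing $n-3$ has gaps at most $3$, so it contains all the remaining times except perhaps $1$. By hypothesis, the set containing $1$ has at least two elements. Hence the third set is empty, and its partition is $(1^n)$.

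\emph{Step 3. Let $\beta'$ be small and $w\beta'=\beta$ with $w\in W$. Let $\rho=\epsilon_{j'}-\epsilon_j\in\Lambda$ satisfy $m:=-(\beta',\rho)\ge2$. Then $w\rho$ is good.}

We have $m_\bullet(w\rho)=m$. By Proposition \ref{prop:good}(ii), the choice of $w$ is irrelevant. By Proposition \ref{prop:good}(i), we may assume that $m\ge3$, so that $m_j(\beta')\ge3$. We use induction on the rank $n\ge3$ of $\beta'$.

If $m_j(\beta')$ is not the unique largest part of its partition, choose $L$ in Step 1 avoiding $j$ and $j'$. Then $s_L\rho=\rho$, and we apply induction to $\beta'-L$ and $ws_L$.

Otherwise $L$ involves $j$. By Step 2, we can choose $L$ to involve an index $e\ne\bullet,\circ$ of another partition with $m_e(\beta')=1$. Put $\beta''=\beta'-L$, so that $m_e(\beta'')=0$. Repeating Step 1 carries $\beta''$ to a root $L'$ of rank one. The reflection in $L'-\beta\in\Lambda$ then carries $L'$ to $\beta$. None of these reflections involves $e$. Their product $w''$ therefore preserves $m_e$, and $w''\beta''=\beta$.

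Take $w=w''s_L$. Then $w\rho=w''\rho+w''L$. The root $w''\rho$ has $m_\bullet=m-1$ and $m_e=0$, and is good by induction. The root $w''L$ has $m_\bullet=m_e=1$, so it is positive. Proposition \ref{prop:good}(iii) shows that $w\rho$ is good.

\emph{Step 4.} Put $\beta'=w_r^{-1}\beta$. For a positive real root $\theta\in\Lambda$, the root $w_r\theta$ is either positive or one of $-\gamma_1,\dots,-\gamma_{r-1}$. Hence
\begin{equation}\label{eq:small}
(\beta',\theta)=-m_\bullet(w_r\theta)\le1,
\end{equation}
and $\beta'$ is small. If $\alpha_{i_r}$ lies on a leg, Step 3 applies.

Suppose that $\alpha_{i_r}$ is central. Put $m=m_\bullet(\gamma_r)=-(\beta',\alpha_{i_r})$. Since $m\ge2$, the rank of $\beta'$ is at least $2$. The root $L$ of Step 1 is the sum of $\alpha_{i_r}$ and at most three positive roots of rank zero. By \eqref{eq:small}, $1=(\beta',L)\le3-m$. So $m=2$, and Proposition \ref{prop:good}(i) applies.
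\end{proof}

\end{document}
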